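# Removing the translation hypothesis from the quantale-module theory of interpretations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Russo characterized interpretations between deductive systems in different languages by pairs $(h,f)$. Here $f$ is a homomorphism of modules of theories, and $h$ is a homomorphism of substitution quantales that is *assumed* to come from a translation of connectives. We remove this assumption. If the source system is equivalential and $h$ is arbitrary, then $f$ is induced by a compositional translation, possibly many-dimensional and with parameters. This fails for protoalgebraic sources. For equivalences the assumption is redundant for all nondegenerate systems, and ordinary translations suffice. As an application, a superintuitionistic logic is representable in classical logic along some quantale homomorphism if and only if it is tabular.

## 1. Introduction

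Let $S,T$ be deductive systems with countably infinite sets of variables $X,Y$ and substitution monoids $\Sigma,\Sigma'$. The lattice of theories $\operatorname{Th}S$ is a module over the quantale $\mathcal P\Sigma$. A unital quantale homomorphism $h:\mathcal P\Sigma\to\mathcal P\Sigma'$ turns $\operatorname{Th}T$ into a $\mathcal P\Sigma$-module $(\operatorname{Th}T)_h$. We call a module homomorphism $\operatorname{Th}S\to(\operatorname{Th}T)_h$ an *$h$-morphism*.

### Previous results

Galatos and Tsinakis [4], building on Blok and Jónsson [2], proved that two systems in the same language are equivalent exactly when their modules of theories are isomorphic.

Russo extended this approach to different languages. His main theorem [9, Theorem 7.1] says that $S$ is interpretable (representable) in $T$ along a language translation if and only if there is an (injective) $h$-morphism for some *quantale translation* $h$. Corollary 7.2 there treats equivalences.

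A quantale translation is a homomorphism induced by a language translation. By [9, Corollary 6.9], this amounts to three conditions:

1. $h$ sends singletons to singletons;
2. $h$ reflects idempotent singletons;
3. $h^{-1}(A)=\{A\}$ for every set $A$ of variable-to-variable substitutions.

Definition 3.7 of [9] allows arbitrary monoid homomorphisms, but the proofs cover only translations. The recent treatment [10, §4] keeps the same hypothesis and builds it into the definition of a morphism.

Two other results are relevant. Moraschini [8] describes adjunctions between generalized quasivarieties by many-dimensional translations. There, preservation of coproducts is part of the hypothesis, whereas a homomorphism of substitution monoids need have no such property. At the other extreme, Jeřábek [6] proves that, with no condition on substitutions, every finitary consequence relation on a countable set maps conservatively into classical propositional logic CPC.

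### New results

A *translation* replaces each variable by a tuple of variables, and each connective by a tuple of formulas, which may contain fixed parameter variables. The length of the tuples is its *dimension*. It is *ordinary* if it has dimension one and no parameters. Full definitions are in §2.

In Theorems 1–3 the languages are arbitrary and the systems need not be finitary.

**Theorem 1 (interpretations).** *Let $S$ be equivalential and $T$ arbitrary. Let $f$ be an $h$-morphism for an arbitrary quantale homomorphism $h$. Then the same map $f$ is induced by an interpretation along a translation.*

*If $S$ is finitely equivalential and $f$ preserves finitely generated theories, the translation can be taken finite-dimensional and the interpretation finite.*

*In particular, an equivalential $S$ is representable in $T$ along a translation if and only if $\operatorname{Th}S$ embeds in $(\operatorname{Th}T)_h$ for some quantale homomorphism $h$.*

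This covers every algebraizable logic and the equational consequence of every class of algebras.

Call a system *nondegenerate* if some two sequents of the same type are not interderivable. For a logic on formulas, this just means $x_1\nvdash x_2$.

**Theorem 2 (equivalences).** *Let $S$ be arbitrary and $T$ nondegenerate. Suppose that $f$ is a bijective $h$-morphism and $f^{-1}$ is a $k$-morphism, for arbitrary quantale homomorphisms $h,k$. Then $h$ and $k$ are themselves induced by ordinary translations. These are mutually inverse on variables, and mutually inverse up to synonymy on formulas.*

Both results rest on an analysis of arbitrary homomorphisms.

**Theorem 3 (homomorphisms).**

1. *For every monoid $N$, every quantale homomorphism $\mathcal P\Sigma\to\mathcal PN$ is induced by a monoid homomorphism $\Sigma\to N$.*
2. *A monoid homomorphism $h:\Sigma\to\Sigma'$ is induced by a finite-dimensional translation if and only if $h(\pi)$ moves only finitely many variables for some permutation $\pi\ne1$ of $X$.*
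3. *It is induced by an ordinary translation if and only if $h[\operatorname{Sym}X]$ contains all transpositions of $Y$. If $X=Y$, it is induced by an ordinary translation fixing the variables if and only if it fixes every transposition.*

Thus Russo's first condition always holds, and a small part of his third already forces compositionality.

**Theorem 4 (representations in classical logic).**

1. *A finitely equivalential system with finitely many connectives and types has a finite representation in CPC along some homomorphism if and only if it is determined by finitely many finite matrices.*
2. *A superintuitionistic logic has a representation in CPC, finite or not, along some homomorphism if and only if it is tabular. In particular, intuitionistic logic has none.*

So Jeřábek's theorem has no substitution-equivariant version, even if arbitrary homomorphisms are allowed.

Section 8 shows that Theorem 1 fails for protoalgebraic logics, and that parameters and higher dimensions are unavoidable. It also corrects [9, Corollary 7.2]: the two isomorphisms there must be required to be mutually inverse.

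## 2. Definitions

Let $\mathrm{Fm}$ be the formula algebra of a language $L$ over $X=\{x_1,x_2,\dots\}$. Let $\mathrm{Fm}'$ be that of a language $L'$ over a countably infinite set $Y$. Connectives have finite arity. The endomorphism monoids of these algebras are $\Sigma$ and $\Sigma'$, with composition written from right to left.

We identify a map $X\to X$ with the substitution it defines. A left-invertible substitution sends variables to variables. Hence the units of $\Sigma$ form the group $\operatorname{Sym}X$.

The quantale $\mathcal P\Sigma$ has unions as joins, setwise multiplication, and unit $\{1\}$. Quantale homomorphisms preserve all three. We use the same letter for a monoid homomorphism and its direct-image map.

### Deductive systems

A *deductive system* consists of a set $S$ and a closure operator $\operatorname{Cn}$ on it. The set $S$ is a nonempty disjoint union of sets $\mathrm{Fm}^n$ with $n\ge1$, called *types*. The operator satisfies $\sigma\operatorname{Cn}\Gamma\subseteq\operatorname{Cn}\sigma\Gamma$ for all $\sigma\in\Sigma$.

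Elements of $S$ are *sequents*; formulas and equations are special cases. We write $\Gamma\vdash u$ for $u\in\operatorname{Cn}\Gamma$. Closed sets are *theories*, and
$$A\cdot\Gamma=\operatorname{Cn}\bigcup_{\sigma\in A}\sigma\Gamma\qquad(A\subseteq\Sigma).$$
Thus an $h$-morphism is a join-preserving map with $f(A\cdot\Gamma)=h(A)\cdot f(\Gamma)$.

Formulas $\varphi,\psi$ are *synonymous* if $u[x/\varphi]\dashv\vdash u[x/\psi]$ for every sequent $u$ and variable $x$.

The system is *equivalential* if there is a set $\Delta=\Delta(x_1,x_2)$ of sequents in two variables with the following property. For every theory $\Gamma$, the relation
$$\{(\varphi,\psi):\Delta(\varphi,\psi)\subseteq\Gamma\}$$
is a congruence of $\mathrm{Fm}$, and replacing entries of a sequent by congruent ones preserves membership in $\Gamma$. It is *finitely equivalential* if $\Delta$ can be taken finite.

For logics these are the usual notions [3]. For equational consequence take $\Delta=\{x_1\approx x_2\}$. For superintuitionistic logics take $\Delta=\{x_1\leftrightarrow x_2\}$.

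### Interpretations

Let $h:\Sigma\to\Sigma'$ be a monoid homomorphism. An *interpretation along $h$* is a map $\iota:S\to\mathcal PT$ such that
$$\iota(\sigma u)=h(\sigma)\iota(u),\qquad \Gamma\vdash u\ \Longrightarrow\ \iota[\Gamma]\vdash\iota(u),$$
where $\iota[\Gamma]=\bigcup_{u\in\Gamma}\iota(u)$. It is a *representation* if the converse implication also holds. It is *finite* if every $\iota(u)$ is finite.

For a type $t$ of length $n$, let $g_t$ be the sequent $(x_1,\dots,x_n)$ of that type. For $u=(\varphi_1,\dots,\varphi_n)$ of type $t$, let $\sigma_u$ send $x_i$ to $\varphi_i$ for $i\le n$, and every other variable to $\varphi_1$. Then
$$\sigma_ug_t=u,\qquad \sigma_{\rho u}=\rho\sigma_u\quad(\rho\in\Sigma).$$

The next lemma is the projectivity argument of [4, 9].

**Lemma 2.1.** *The formula $f(\operatorname{Cn}\Gamma)=\operatorname{Cn}\iota[\Gamma]$ associates an $h$-morphism with each interpretation along $h$, and every $h$-morphism arises this way. The map $f$ is injective if and only if $\iota$ is a representation. It preserves finitely generated theories if and only if $\iota$ can be chosen finite.*

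*Proof.* An interpretation gives a well-defined $h$-morphism directly from the definitions.

Given $f$, choose a generating set $G_t$ of $f(\operatorname{Cn}g_t)$ for each type $t$, finite when possible. For $u$ of type $t$, put $\iota(u)=h(\sigma_u)G_t$. Then $\iota(\rho u)=h(\rho)\iota(u)$, and
$$\operatorname{Cn}\iota(u)=h(\sigma_u)\cdot f(\operatorname{Cn}g_t)=f(\operatorname{Cn}u).$$
Taking joins gives $f(\operatorname{Cn}\Gamma)=\operatorname{Cn}\iota[\Gamma]$. Since $f$ is monotone, $\iota$ is an interpretation.

A join-preserving map is injective exactly when it reflects the order, which gives the claim about representations. The finiteness claim follows from the choice of $G_t$. ∎

### Translations

A *translation* $\tau$ consists of:

- a set $D$, whose cardinality is the *dimension*;
- an injection $X\times D\to Y$, written $(x,d)\mapsto x^d$; the remaining variables of $Y$ are the *parameters*;
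- for each $n$-ary connective $c$ of $L$, a tuple $c^\tau\in(\mathrm{Fm}')^D$ whose variables are parameters or of the form $x_i^d$ with $i\le n$.

The set $D$ is countable, and we allow it to be empty. Define $\tau:\mathrm{Fm}\to(\mathrm{Fm}')^D$ by
$$\tau(x)=(x^d)_{d\in D},\qquad \tau(c(\varphi_1,\dots,\varphi_n))=c^\tau[x_i^d/\tau(\varphi_i)_d].$$

Let $\bar\tau(\sigma)$ fix the parameters and send $x^d$ to $\tau(\sigma x)_d$. Substitutions act on tuples coordinatewise. Induction on $\varphi$ gives $\tau(\sigma\varphi)=\bar\tau(\sigma)\tau(\varphi)$, so $\bar\tau:\Sigma\to\Sigma'$ is a monoid homomorphism. We say it is *induced* by $\tau$, and "along $\tau$" means "along $\bar\tau$".

Parameter-free translations of positive dimension are the $\kappa$-translations of [8], for countable $\kappa$. Russo's language translations are ordinary translations with an additional nondegeneracy requirement: for example, a connective may not be translated as a variable. We do not impose that requirement.

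## 3. Quantale homomorphisms send singletons to singletons

Let $M,N$ be monoids, and let $H:M\to\mathcal PN$ satisfy $H(1)=\{1\}$ and $H(pq)=H(p)H(q)$. If $pq=1$, then $H(p)$ and $H(q)$ are nonempty, and $ab=1$ for **all** $a\in H(p)$ and $b\in H(q)$.

**Lemma 3.1.** *Suppose that $m,e,j,j',r,r'\in M$ satisfy*
$$em=1,\qquad jm=j'm,\qquad rj=rj'=r'j'=1,\qquad r'j=me.$$
*Then $H(m)$ is a singleton.*

*Proof.* Fix $J\in H(j)$, $R\in H(r)$ and $R'\in H(r')$. Since $r'j=me$, we can write $R'J=b_0a_0$ with $b_0\in H(m)$ and $a_0\in H(e)$.

Let $b\in H(m)$. Since $jm=j'm$, we have $Jb=J'b'$ for some $J'\in H(j')$ and $b'\in H(m)$. Multiplying this equation on the left by $R$ gives $b=b'$. Multiplying it instead by $R'$ gives $b_0a_0b=b'$. As $a_0b=1$, we conclude that $b=b_0$. ∎

**Proof of Theorem 3(1).** Given a quantale homomorphism $h$, put $H(\sigma)=h(\{\sigma\})$. It suffices to show that every $H(\sigma)$ is a singleton.

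Choose injections $m_0,m_1:X\to X$ whose ranges partition $X$. For $\alpha,\beta\in\Sigma$, let $[\alpha,\beta]$ be the unique substitution with $[\alpha,\beta]m_0=\alpha$ and $[\alpha,\beta]m_1=\beta$. Then
$$\gamma[\alpha,\beta]=[\gamma\alpha,\gamma\beta],\qquad[m_0,m_1]=1.$$

Take $m=m_0$, $e=[1,1]$, and
$$j=[m_0,m_1m_0],\quad j'=[m_0,m_1m_1],\quad r=[m_0,[m_1,m_1]],\quad r'=[m_0,1].$$
We have $em=1$ and $jm=j'm=m_0$. Also $rj=rj'=r'j'=[m_0,m_1]=1$, and $r'j=[m_0,m_0]=me$. By Lemma 3.1, $H(m_0)$ is a singleton.

Next let $e,m$ be any substitutions with $em=1$. Take
$$j=[1,me],\quad j'=[1,1],\quad r=m_0,\quad r'=m_1.$$
Then $ej=ej'$, $jr=j'r=j'r'=1$ and $jr'=me$. These are the hypotheses of Lemma 3.1 for the opposite monoids, with $e$ and $m$ interchanged. So $H(e)$ is a singleton whenever $e$ has a right inverse.

Finally, $\sigma=[\sigma,1]m_0$, and $[\sigma,1]$ has the right inverse $m_1$. Hence $H(\sigma)$ is a product of two singletons. ∎

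From now on we may assume that $h$ is a monoid homomorphism $\Sigma\to\Sigma'$.

## 4. Supports

Say that $A\subseteq X$ *supports* $\psi\in\mathrm{Fm}'$ if $h(\sigma)\psi=h(\sigma')\psi$ whenever $\sigma$ and $\sigma'$ agree on $A$. Write $\operatorname{var}$ for the set of variables occurring in an expression or a set of expressions.

The almost-disjoint-family argument below is borrowed from the theory of set functors; see [1, 7].

**Lemma 4.1.** *Every $y\in Y$ has a least support $s(y)$, and it is finite. Put $Y_A=\{y\in Y:s(y)\subseteq A\}$. Then:*

- *(a) $s(h(\pi)y)=\pi s(y)$ for all $\pi\in\operatorname{Sym}X$;*
- *(b) $\operatorname{var}(h(\sigma)y)\subseteq Y_{\operatorname{var}\sigma[s(y)]}$ for all $\sigma\in\Sigma$;*
- *(c) $\operatorname{var}\iota(u)\subseteq Y_{\operatorname{var}u}$ for every interpretation $\iota$ along $h$.*

*Proof.* We use three observations.

(i) If $A$ and $B$ support $\psi$, so does $A\cap B$. Indeed, suppose $\sigma,\sigma'$ agree on $A\cap B$. The substitution equal to $\sigma$ on $A$ and to $\sigma'$ elsewhere agrees with $\sigma$ on $A$ and with $\sigma'$ on $B$.

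(ii) If $A$ supports $\psi$, then $\operatorname{var}\sigma[A]$ supports $h(\sigma)\psi$. Indeed, if $\rho,\rho'$ agree on $\operatorname{var}\sigma[A]$, then $\rho\sigma,\rho'\sigma$ agree on $A$.

(iii) A support of $\psi$ supports every variable in $\psi$. Indeed, substitutions that agree on a formula agree on its variables.

Take an uncountable family of infinite subsets of $X$ with pairwise finite intersections. For each member $A$, choose an injection $m_A:X\to X$ with range $A$, and a left inverse $e_A:X\to X$.

Since $h(m_A)$ is left-invertible, $h(m_A)y$ is a variable. Since $X$ supports $y$, (ii) shows that $A$ supports this variable. As $Y$ is countable, there are distinct members $A,B$ with $h(m_A)y=h(m_B)y=:z$.

By (i), the finite set $A\cap B$ supports $z$. By (ii), $y=h(e_A)z$ has a finite support. A finite support of minimum size is the least support, by (i).

Now (a) follows from (ii), applied to $\pi$ and $\pi^{-1}$. Statement (b) follows from (ii) and (iii). For (c), apply (b) to $\iota(u)=h(\sigma_u)\iota(g_t)$, noting that $\operatorname{var}\sigma_u[X]=\operatorname{var}u$. ∎

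Note that $Y_A\cap Y_B=Y_{A\cap B}$, and that every $h(\sigma)$ fixes $Y_\varnothing$ pointwise.

Put $D=\{d\in Y:s(d)=\{x_1\}\}$. Define the *label* of $\varphi\in\mathrm{Fm}$ to be
$$\ell(\varphi)=(h(\sigma)d)_{d\in D},\qquad\text{where }\sigma x_1=\varphi.$$
This does not depend on the choice of $\sigma$. The definition and Lemma 4.1(b) give
$$\ell(\sigma\varphi)=h(\sigma)\ell(\varphi),\qquad \operatorname{var}\ell(\varphi)\subseteq Y_{\operatorname{var}\varphi}.\tag{4.1}$$
For $x\in X$, write $\ell(x)=(x^d)_{d\in D}$. By Lemma 4.1(a), this tuple lists without repetition the variables with least support $\{x\}$.

**Lemma 4.2.** *If $|s(y)|\le1$ for all $y\in Y$, then $h$ is induced by a translation with index set $D$.*

*Proof.* Take the variables $x^d$ just defined and the parameters $Y_\varnothing$. Put $c^\tau=\ell(c(x_1,\dots,x_n))$. By (4.1), this is a translation. Moreover, $h(\sigma)$ fixes the parameters and sends $x^d$ to $\ell(\sigma x)_d$. Induction using (4.1) now gives $\tau=\ell$, and hence $\bar\tau=h$. ∎

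**Proof of Theorem 3(2).** A translation of finite dimension $n$ sends a transposition to a permutation moving $2n$ variables.

Conversely, suppose that $\pi a\ne a$ and that $h(\pi)$ moves finitely many variables. Assume that $|s(y)|=n\ge2$ for some $y$. By Lemma 4.1(a), every $n$-element subset of $X$ is the least support of a variable.

Infinitely many such sets $B$ satisfy $a\in B$ and $\pi a\notin B$. For these $\pi B\ne B$, so $h(\pi)$ moves every variable with least support $B$. This is a contradiction.

So Lemma 4.2 applies. Since $h(\pi)$ moves every $a^d$, the set $D$ is finite. ∎

**Proof of Theorem 3(3).** The conditions are clearly necessary. Suppose that $h[\operatorname{Sym}X]$ contains all transpositions of $Y$. By part (2), $h=\bar\tau$ for some translation $\tau$.

If $h(\pi)$ is a transposition, then $\pi$ moves at least two variables. The variables moved by $h(\pi)$ are exactly the $x^d$ with $\pi x\ne x$. Hence $|D|=1$. There are no parameters, because every variable of $Y$ is moved by some transposition.

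Thus $\tau$ is ordinary, and $h(\pi)=b\pi b^{-1}$ for the bijection $b=\tau|_X:X\to Y$. If $X=Y$ and $h$ fixes every transposition, then $b$ preserves every two-element set. So $b$ is the identity. ∎

## 5. Proof of Theorem 1

Variables whose support has two or more elements are the obstruction to compositionality. For an equivalential source, a gluing argument shows that they do not affect the interpretation.

By Theorem 3(1) and Lemma 2.1, $f$ is induced by an interpretation $\iota$ along a monoid homomorphism $h$. Choose $\iota$ finite if $f$ preserves finitely generated theories. Keep the notation of §4, and let $\Delta$ witness that $S$ is equivalential.

### The translation

Put
$$D_0=\{d\in D: x_2^d\text{ occurs in }\iota[\Delta]\}.$$
This set is finite if $\Delta$ and $\iota$ are finite.

Define $\tau$ with index set $D_0$ and variables $x^d$ for $d\in D_0$. All other variables of $Y$ are parameters. Put
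$$c^\tau=\ell(c(x_1,\dots,x_n))|_{D_0}.$$
By (4.1), any $x^d$ occurring here has $x\in\{x_1,\dots,x_n\}$. So $\tau$ is a translation. We shall prove that
$$h(\sigma)\iota(u)\dashv\vdash_T\bar\tau(\sigma)\iota(u)\qquad(\sigma\in\Sigma,\ u\in S).\tag{5.1}$$

### A relation on labels

Fix a theory $\Theta$ of $T$. Call $v\in\Sigma'$ *admissible* if it fixes $Y_\varnothing$ pointwise. Admissible substitutions form a monoid containing every $h(\sigma)$ and every $\bar\tau(\sigma)$. For admissible $v$, put
$$\Gamma_v=\{u\in S:v\iota(u)\subseteq\Theta\}.$$
This is a theory of $S$, because $\iota$ is an interpretation and consequence in $T$ is substitution-invariant. Equivariance of $\iota$ gives
$$u\in\Gamma_{vh(\sigma)}\iff\sigma u\in\Gamma_v.\tag{5.2}$$
Lemma 4.1(c) and (4.1) give the following.

**Locality.** Whether $u\in\Gamma_v$ depends only on the restriction of $v$ to $Y_{\operatorname{var}u}$. The tuple $v\ell(\varphi)$ depends only on the restriction of $v$ to $Y_{\operatorname{var}\varphi}$.

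For $\alpha,\beta\in(\mathrm{Fm}')^D$, write $\alpha\sim\beta$ if there is an admissible $w$, called a *witness*, with
$$w\ell(x_1)=\alpha,\qquad w\ell(x_2)=\beta,\qquad\Delta\subseteq\Gamma_w.$$
We will not need symmetry or transitivity of $\sim$.

**Step 1.** *If $v$ is admissible and $\Delta(\varphi,\psi)\subseteq\Gamma_v$, then $v\ell(\varphi)\sim v\ell(\psi)$. In particular, $\ell(\varphi)\sim\ell(\varphi)$.*

Choose $\sigma$ with $\sigma x_1=\varphi$ and $\sigma x_2=\psi$. By (4.1) and (5.2), $vh(\sigma)$ is a witness.

**Step 2.** *If $\alpha\sim\beta$ and $\beta'|_{D_0}=\beta|_{D_0}$, then $\alpha\sim\beta'$.*

Modify a witness by sending $x_2^d$ to $\beta'_d$ for each $d\in D\setminus D_0$. These variables occur neither in $\iota[\Delta]$ nor in $\ell(x_1)$, and they lie outside $Y_\varnothing$. So the result is a witness for $\alpha\sim\beta'$.

**Step 3 (gluing).** *Let $A\subseteq X$ be finite. Let $v,v'$ be admissible, with $v\ell(a)\sim v'\ell(a)$ for all $a\in A$. Then for all sequents $u$ and formulas $\varphi$ with variables in $A$,*
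$$u\in\Gamma_v\iff u\in\Gamma_{v'},\qquad\text{and}\qquad v\ell(\varphi)\sim v'\ell(\varphi).$$

Choose a permutation $\pi$ with $A\cap\pi A=\varnothing$, and put $v''=v'h(\pi^{-1})$. Then
$$v''\ell(\pi\varphi)=v'\ell(\varphi),\qquad \pi u\in\Gamma_{v''}\iff u\in\Gamma_{v'}.\tag{5.3}$$

For each $a\in A$, take a witness for $v\ell(a)\sim v'\ell(a)$. Compose it on the right with $h(\rho)$, where $\rho$ is a permutation sending $a$ to $x_1$ and $\pi a$ to $x_2$. We obtain an admissible $w_a$ with
$$w_a\ell(a)=v\ell(a),\qquad w_a\ell(\pi a)=v''\ell(\pi a),\qquad\Delta(a,\pi a)\subseteq\Gamma_{w_a}.\tag{5.4}$$

Define a substitution $w$ by
$$w=v\ \text{ on }Y_A,\qquad w=v''\ \text{ on }Y_{\pi A},\qquad w=w_a\ \text{ on }Y_{\{a,\pi a\}}\quad(a\in A),$$
and let it fix all other variables.

These prescriptions are consistent. Two of the listed domains intersect in $Y_\varnothing$, except that
$$Y_A\cap Y_{\{a,\pi a\}}=Y_{\{a\}},\qquad Y_{\pi A}\cap Y_{\{a,\pi a\}}=Y_{\{\pi a\}}.$$
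All the substitutions fix $Y_\varnothing$. The other variables in $Y_{\{a\}}$ and $Y_{\{\pi a\}}$ are the entries of $\ell(a)$ and $\ell(\pi a)$, where the prescriptions agree by (5.4).

Thus $w$ is admissible. By locality, $\Delta(a,\pi a)\subseteq\Gamma_w$ for every $a\in A$. Since $\Gamma_w$ is a theory and $S$ is equivalential,
$$u\in\Gamma_w\iff\pi u\in\Gamma_w,\qquad\text{and}\qquad\Delta(\varphi,\pi\varphi)\subseteq\Gamma_w.$$
By locality and (5.3), the first statement says that $u\in\Gamma_v$ if and only if $u\in\Gamma_{v'}$. By Step 1, the second gives
$$v\ell(\varphi)=w\ell(\varphi)\sim w\ell(\pi\varphi)=v'\ell(\varphi).$$

**Step 4.** *If $\beta\in(\mathrm{Fm}')^D$ and $\beta|_{D_0}=\tau(\varphi)$, then $\ell(\varphi)\sim\beta$.*

We use induction on $\varphi$. For a variable, the claim follows from Steps 1 and 2.

Let $\varphi=c(\varphi_1,\dots,\varphi_n)$, where $n=0$ is allowed. Put $\chi=c(x_1,\dots,x_n)$, and choose $\sigma$ with $\sigma x_i=\varphi_i$ for $i\le n$. The restriction of $\bar\tau(\sigma)\ell(x_i)$ to $D_0$ is $\tau(\varphi_i)$. So the induction hypothesis gives
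$$h(\sigma)\ell(x_i)=\ell(\varphi_i)\sim\bar\tau(\sigma)\ell(x_i)\qquad(i\le n).$$
By Step 3,
$$\ell(\varphi)=h(\sigma)\ell(\chi)\sim\bar\tau(\sigma)\ell(\chi).$$
The restriction of the last tuple to $D_0$ is $\bar\tau(\sigma)c^\tau=\tau(\varphi)$. Step 2 completes the induction.

### Conclusion

For every $\sigma\in\Sigma$ and $x\in X$, Step 4 applied to $\sigma x$ gives
$$h(\sigma)\ell(x)\sim\bar\tau(\sigma)\ell(x).$$
By Step 3, $\Gamma_{h(\sigma)}=\Gamma_{\bar\tau(\sigma)}$. The theory $\Theta$ was arbitrary and $\tau$ does not depend on it. This proves (5.1).

It follows that, for all $\Gamma\subseteq S$,
$$f(\sigma\cdot\operatorname{Cn}\Gamma)=\operatorname{Cn}\bigl(h(\sigma)\iota[\Gamma]\bigr)=\operatorname{Cn}\bigl(\bar\tau(\sigma)\iota[\Gamma]\bigr)=\bar\tau(\sigma)\cdot f(\operatorname{Cn}\Gamma).$$
So $f$ is a $\bar\tau$-morphism. Lemma 2.1, now applied to $\bar\tau$, supplies the required interpretation. It is a representation if $f$ is injective. Under the additional hypotheses of the theorem it can be chosen finite, and $D_0$ is finite.

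Conversely, a representation along a translation $\tau$ gives an injective $\bar\tau$-morphism by Lemma 2.1. ∎

## 6. Proof of Theorem 2

**Lemma 6.1.** *If $T$ is nondegenerate, then $\operatorname{Sym}Y$ acts faithfully on $\operatorname{Th}T$.*

*Proof.* Suppose that $\pi$ acts trivially and $\pi a\ne a$. Choose $b\notin\{a,\pi a\}$, and let $t$ be the transposition $(a\ b)$. Then $\rho=\pi t\pi^{-1}t$ acts trivially and moves finitely many variables. It is not the identity, since $\pi t\pi^{-1}$ moves $\pi a$ and $t$ does not.

Choose $z$ with $\rho z\ne z$. In any type, take a sequent $u$ with $z$ in one chosen position and distinct $\rho$-fixed variables in the others. Then $u\dashv\vdash\rho u$.

Substituting, we see that any two sequents differing in just one position are interderivable. Hence all sequents of the same type are interderivable, a contradiction. ∎

By Theorem 3(1), we may treat $h$ and $k$ as monoid homomorphisms. For $\rho\in\Sigma'$ and $\Theta\in\operatorname{Th}T$,
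$$hk(\rho)\cdot\Theta=f\bigl(k(\rho)\cdot f^{-1}\Theta\bigr)=\rho\cdot\Theta.\tag{6.1}$$
If $\rho$ is a permutation, so are $k(\rho)$ and $hk(\rho)$. Lemma 6.1 then gives $hk(\rho)=\rho$. Thus $h[\operatorname{Sym}X]=\operatorname{Sym}Y$. By Theorem 3(3), $h=\bar\tau$ for an ordinary translation $\tau$.

Identify $X$ with $Y$ through the bijection $\tau|_X$. Then $h$ fixes all permutations. Since $hk(\rho)=\rho$, so does $k$. By Theorem 3(3), $k$ is induced by an ordinary translation $\tau'$ fixing the variables.

If $\rho=[x/\psi]$, then $hk(\rho)=[x/\tau\tau'\psi]$. Applying (6.1) to $\Theta=\operatorname{Cn}u$ gives
$$u[x/\psi]\dashv\vdash_T u[x/\tau\tau'\psi].$$
So $\psi$ and $\tau\tau'\psi$ are synonymous in $T$. The same calculation with $kh$ shows that $\varphi$ and $\tau'\tau\varphi$ are synonymous in $S$. ∎

## 7. Proof of Theorem 4

We take CPC in any finite functionally complete language.

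A *matrix* for the language and types of $S$ is an $L$-algebra $A$ together with a relation $F_t\subseteq A^n$ for each type $t$ of length $n$. An assignment satisfies a sequent of type $t$ if its tuple of values lies in $F_t$. A family of matrices *determines* $S$ if $\Gamma\vdash u$ holds exactly when every assignment in these matrices that satisfies $\Gamma$ also satisfies $u$.

**Lemma 7.1.** *Suppose that $S$ has a representation in CPC along a translation with index set $D$. Then $S$ is determined by matrices on the compact metrizable space $2^D$, with continuous operations and closed relations.*

*Proof.* Let $\iota$ be the representation and $\tau$ the translation. Fix a Boolean valuation $p$ of the parameters.

Evaluating $c^\tau$ with the parameters set to $p$ gives an operation on $2^D$. It is continuous, because each output coordinate depends on finitely many input coordinates.

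By Lemma 4.1(c), $\iota(g_t)$ contains only parameters and variables $x_1^d,\dots,x_n^d$, where $n$ is the length of $t$. Its satisfying assignments therefore form a closed relation $F_t\subseteq(2^D)^n$. Call the resulting matrix $M_p$.

A Boolean valuation of $Y$ is the same as a pair consisting of some $p$ and an assignment $X\to2^D$. Since $\iota(u)=\bar\tau(\sigma_u)\iota(g_t)$, the valuation satisfies $\iota(u)$ exactly when the assignment satisfies $u$ in $M_p$. As $\iota$ is a representation, the matrices $M_p$ determine $S$. ∎

**Proof of Theorem 4(1).** Suppose that a finite representation exists. By Theorem 1, there is one along a finite-dimensional translation. Lemma 7.1 then gives a determining family of matrices on a fixed finite set. There are only finitely many such matrices, since there are finitely many connectives and types.

Conversely, let finite matrices $M_1,\dots,M_r$ determine $S$. We may assume $r\ge1$, by adding a one-element matrix with all relations full. Choose $n\ge1$ such that $2^n\ge r$ and $2^n\ge|M_j|$ for all $j$.

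For each $j$, choose a surjection $\{0,1\}^n\to M_j$. Lift the operations along it and pull back the relations. The resulting matrix on $\{0,1\}^n$ has the same consequence relation as $M_j$.

Use the valuations of $n$ parameters to index these $r$ matrices, allowing repetitions. Their operations and relations are then Boolean functions of the arguments and parameters. By functional completeness, they are expressed by tuples $c^\tau$ and formulas $\theta_t$. The map $\iota(u)=\{\bar\tau(\sigma_u)\theta_t\}$, for $u$ of type $t$, is a finite representation. ∎

**Proof of Theorem 4(2).** A superintuitionistic logic is an axiomatic extension of intuitionistic consequence. It is finitary and strongly complete for its variety of Heyting algebras. It is *tabular* if its theorems are the formulas valid in some finite Heyting algebra.

We use Gödel's formulas [5]
$$\delta_n=\bigvee_{1\le i<j\le n}(y_i\leftrightarrow y_j)\qquad(n\ge2),$$
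where $z,y_1,y_2,\dots$ denote distinct variables of $X$.

Suppose first that $S$ proves some $\delta_n$. In a subdirectly irreducible Heyting algebra, the top element is join-irreducible. So every subdirectly irreducible algebra of $S$ has fewer than $n$ elements. By Birkhoff's subdirect representation theorem, $S$ is then determined by finitely many finite Heyting algebras. Their product shows that $S$ is tabular, and part (1) gives a representation in CPC.

A tabular logic proves some $\delta_n$, by the pigeonhole principle. It remains to show that a representable logic does too.

Let $S$ be representable. By Theorem 1 and Lemma 7.1, it is determined by compact metrizable matrices $(A,F)$ with continuous operations and $F$ closed. Consider
$$\Gamma=\{(y_i\leftrightarrow y_j)\to z:i<j\}.$$
Let an assignment $g$ satisfy $\Gamma$ in one of these matrices. Some subsequence of $(g(y_i))_i$ converges, say to $a$. Taking consecutive terms of this subsequence and passing to the limit gives
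$$(a\leftrightarrow a)\to g(z)\in F.$$
The rule $(y\leftrightarrow y)\to z\vdash z$ holds in $S$, and hence in the matrix. So $g(z)\in F$. We conclude that $\Gamma\vdash z$.

By finitarity, the premises with $i<j\le n$ suffice, for some $n\ge2$. Substituting $\delta_n$ for $z$ turns all these premises into intuitionistic theorems. Therefore $\vdash\delta_n$. ∎

## 8. Sharpness

### 8.1. Theorem 1 fails for protoalgebraic sources

Add to the language of CPC a binary connective $*$, subject to no axioms. Its formulas are freely generated, under the Boolean connectives, by the countable set
$$Y=X\cup\{\varphi*\psi:\varphi,\psi\in\mathrm{Fm}\}.$$
Let $S$ be classical consequence with the members of $Y$ treated as atoms. It is finitary. It is also protoalgebraic, since it has $\vdash x\to x$ and modus ponens.

Let $T$ be CPC over $Y$. Every substitution of $S$ is a substitution of $T$, so there is an inclusion $h:\Sigma\to\Sigma'$. The identity map is an *isomorphism* $\operatorname{Th}S\to(\operatorname{Th}T)_h$.

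Nevertheless, $S$ has no representation in CPC along any translation. The set
$$\Gamma=\{x_i*x_j:i<j\}\cup\{\neg(x_i*x_i):i\ge1\}$$
is consistent in $S$. Suppose that an assignment satisfies $\Gamma$ in a matrix model $(A,F)$ of $S$ of the kind in Lemma 7.1. Passing to a convergent subsequence gives a point $a$ with $a*a\in F$ and $\neg(a*a)\in F$. Hence $F=A$.

So $\Gamma$ entails every formula over such matrices, and they cannot determine $S$. By Lemma 7.1, there is no representation along a translation.

### 8.2. Parameters and higher dimensions are needed in Theorem 1

*Parameters.* CPC in the language $\{\neg,\wedge,\bot\}$ is representable in CPC in the language $\{\neg,\wedge\}$: translate $\bot$ as $p\wedge\neg p$ for a parameter $p$. There is no parameter-free translation of positive dimension, because the target has no closed formulas. In dimension zero an interpretation is constant, so it is not a representation.

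*Unbounded finite dimension.* The $m$-valued Gödel logic has a finite representation in CPC, by Theorem 4. By Lemma 7.1 and the pigeonhole principle, a representation of dimension $n$ makes $\delta_{2^n+1}$ a theorem. But $\delta_m$ fails in the $m$-element chain. Hence $2^n\ge m$.

*Infinite dimension.* Let $S$ be the equational consequence of all algebras with one unary operation $c$. Every such algebra $A$ embeds in a power of the shift on $2^{\mathbb N}$. Indeed, the homomorphisms $a\mapsto(\chi(c^da))_{d\ge0}$, for $\chi:A\to2$, separate points. Therefore
$$c^\tau=(x_1^{d+1})_{d\ge0},\qquad \iota(\varphi\approx\psi)=\{\tau(\varphi)_d\leftrightarrow\tau(\psi)_d:d\ge0\}$$
defines a representation in CPC.

Suppose there were one of finite dimension $n$, and put $m=2^n$. Every self-map of an $m$-element set satisfies $c^m=c^{m+m!}$. By Lemma 7.1, $c^mx\approx c^{m+m!}x$ would be a theorem of $S$, which it is not.

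### 8.3. The isomorphisms in Theorem 2 must be mutually inverse

Corollary 7.2 of [9], repeated as [10, Proposition 4.8(iii)], asks only for a module isomorphism along a translation in each direction. That is not sufficient for equivalence.

Let $G$ be a graph on $\mathbb N$. Take the language consisting of one constant $c_E$ for each $E\subseteq\mathbb N$ that is a singleton or an edge of $G$. Define a logic $S_G$ by
$$\Gamma\vdash x\iff x\in\Gamma,\qquad \Gamma\vdash c_E\iff E\subseteq\bigcup\{E':c_{E'}\in\Gamma\}.$$
Then $\operatorname{Th}S_G\cong\mathcal P(X\sqcup\mathbb N)$.

Suppose that a permutation $g$ of $\mathbb N$ sends edges of $G$ to edges of $G'$. Then $c_E\mapsto c_{gE}$ is a language translation in Russo's sense. The bijection $\mathrm{id}_X\sqcup g$ induces a module isomorphism along it.

Let $G$ consist of infinitely many disjoint triangles and infinitely many isolated vertices. Let $G'$ have in addition one component consisting of a single edge. Each graph is isomorphic to a spanning subgraph of the other: delete the extra edge of $G'$, or delete two edges of one triangle of $G$. So module isomorphisms along translations exist in both directions.

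Now suppose that $S_G$ and $S_{G'}$ were equivalent. By Lemma 2.1, we would have $f,h,k$ as in Theorem 2. After identifying variables as in §6, $f$ commutes with all permutations of $X$.

The atom $\operatorname{Cn}x$ is determined among all atoms by its stabilizer in $\operatorname{Sym}X$. So $f(\operatorname{Cn}x)=\operatorname{Cn}x$, and $f$ induces a permutation $g$ of the remaining atoms $\mathbb N$.

Substituting $c_E$ for $x$ gives $f(\operatorname{Cn}c_E)=\operatorname{Cn}\tau(c_E)$, and $\tau(c_E)$ is a constant. Hence $g$ sends edges to edges. The same holds for $g^{-1}$, so $G\cong G'$. This is false, since only $G'$ has a two-vertex component.
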